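\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cone}{\mathfrak{C}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\SExt}{\mathcal{E}xt}
\newcommand{\Hom}{\operatorname{Hom}}
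\newcommand{\SHom}{\mathcal{H}om}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vir}{\operatorname{vir}}

\begin{document}

\title{\Large\textbf{Canonical divisors and the virtual class of $\Quot^{l}_{S}(\ce)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit cycle representing the virtual fundamental class of $\Quot^{l}_{S}(\ce)$ in the integral Chow group, for every smooth projective surface $S$ and every locally free sheaf $\ce$. The cycle is built from the divisor of an arbitrary rational $2$-form, and its coefficients are products of binomial coefficients. This removes all hypotheses from a theorem of Stark, which treats holomorphic forms vanishing along a smooth curve. The proof uses a localization by linear families of cosections. As a consequence we obtain an exponential formula for the virtual class in terms of $c_{1}(S)$. We also extend Stark's theorem to one-dimensional quotients: if $S$ has an integral canonical curve $C$, the virtual class of any Quot scheme of torsion quotients is zero or, up to an explicit sign, the virtual class of a Quot scheme of $C$.
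\end{abstract}

\section{Introduction}

Let $\ce$ be a locally free sheaf of rank $r\geqslant 1$ on a smooth projective complex surface $S$. The quotients of $\ce$ of length $l$ are parametrized by the scheme $\Quot^{l}_{S}(\ce)$, which for $r=1$ is the Hilbert scheme $S^{[l]}$. It is singular when $r,l\geqslant 2$, but it always has a virtual fundamental class
$$[\Quot^{l}_{S}(\ce)]^{\vir}\in A_{lr}(\Quot^{l}_{S}(\ce)).$$
This class has a geometric description if $S$ carries a holomorphic $2$-form whose zero scheme is a smooth irreducible curve $C$:
\begin{equation}\label{eq:stark}
[\Quot^{l}_{S}(\ce)]^{\vir}=(-1)^{l}\iota_{\ast}[\Quot^{l}_{C}(\ce\vert_{C})].
\end{equation}
Oprea and Pandharipande \cite{OP} found this formula for trivial $\ce$, and Stark \cite{Stark} proved it for all $\ce$ by the cosection localization of Kiem and Li \cite{KL}. For other surfaces much is known about integrals against the virtual class. Universality arguments transfer tautological integrals from the case (\ref{eq:stark}) to all surfaces \cite{OP,Stark}, and Bojko \cite{Bojko} computes by wall-crossing the image of the class in the homology of a moduli stack. These results do not identify the class in the Chow group of the Quot scheme.

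Our main result does so, with no assumption on $S$. Let $\omega$ be any nonzero rational $2$-form, and write
$$K=\operatorname{div}(\omega)=m_{1}C_{1}+\cdots+m_{s}C_{s},$$
with distinct integral curves $C_{i}$ and integers $m_{i}$ of either sign. Let $\lambda=(\lambda^{1},\ldots,\lambda^{s})$ be a tuple of partitions of total size $l$. We define $Z_{\lambda}\subset\Quot^{l}_{S}(\ce)$ to be the closure of the set of quotients with support cycle $\sum_{i,j}\lambda^{i}_{j}x_{ij}$, where the $x_{ij}\in C_{i}$ are distinct smooth points of $\bigcup C_{i}$. It is a subvariety of dimension $lr$.

\begin{theorem}[Theorem \ref{main}]\label{intromain}
For every canonical divisor $K=\sum m_{i}C_{i}$ we have
$$[\Quot^{l}_{S}(\ce)]^{\vir}=(-1)^{l}\sum_{\lambda}\prod_{i,j}\binom{m_{i}}{\lambda^{i}_{j}}\,[Z_{\lambda}]$$
in the integral Chow group $A_{lr}(\Quot^{l}_{S}(\ce))$.
\end{theorem}

Here $\binom{m}{k}=m(m-1)\cdots(m-k+1)/k!$. If $K$ is a smooth irreducible curve, only $\lambda=(1^{l})$ contributes and we recover (\ref{eq:stark}). More generally, we deduce that (\ref{eq:stark}) holds for every effective canonical divisor $C$, however singular or nonreduced, if the right-hand side is read as the top-dimensional part of the fundamental cycle. The theorem also covers surfaces with no holomorphic $2$-form. For example, if $D$ is a reduced \emph{anticanonical} curve, then the virtual class is the sum of all the $[Z_{\lambda}]$, each with coefficient one.

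The difficulty lies in the poles of $\omega$. The cosection attached to $\omega$ is in general undefined once a single point of the support meets a pole, so it localizes the virtual class only to a divisor. We need to confine all $l$ points to $\bigcup C_{i}$. To do so, we use at the same time all the forms $\varphi\omega$, where $\varphi$ is a function on the support of the quotient which vanishes to high order along $\bigcup C_{i}$. They define one cosection on the total space of a vector bundle over the Quot scheme, and it is surjective wherever the trace of $\varphi$ is nonzero. The trace is in turn a cosection of this vector bundle, and a second localization brings us to a subscheme of dimension $lr$. From there we follow Stark's idea of computing multiplicities on the smooth locus.

With rational coefficients the choice of $\omega$ can be eliminated. For a partition $\mu=(\mu_{1},\ldots,\mu_{p})$ of $l$, let $P_{\mu}\subset\Quot^{l}_{S}(\ce)\times S^{p}$ be the closure of the set of $(q,x_{1},\ldots,x_{p})$ such that the $x_{i}$ are distinct and $q$ has support cycle $\sum\mu_{i}x_{i}$. Let $z_{\mu}$ be the order of the centralizer of a permutation of cycle type $\mu$, and let $\operatorname{pr}$ be the projection to the Quot scheme.

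\begin{theorem}[Theorem \ref{exponential}]\label{introexp}
In $A_{lr}(\Quot^{l}_{S}(\ce))\otimes\mathbf{Q}$ we have
$$[\Quot^{l}_{S}(\ce)]^{\vir}=\sum_{\mu\vdash l}\frac{1}{z_{\mu}}\operatorname{pr}_{\ast}\left(c_{1}(S)^{\times p}\cap[P_{\mu}]\right).$$
\end{theorem}

For $r=1$ the virtual class is the Euler class of the dual of a tautological bundle. In that case Theorem \ref{introexp} is an instance of Lehn's exponential formula \cite{Lehn} (see \cite{MN} for Chow groups), and its relation to Theorem \ref{intromain} is the dictionary of Grojnowski and Nakajima between the $Z_{\lambda}$ and monomial symmetric functions \cite[Chapter 9]{Na}. Higher rank versions of these loci appear in the work of Baranovsky \cite{Bar}.

Finally, a virtual class exists on every scheme $\Quot_{S}(\ce,\beta,n)$ of torsion quotients with $c_{1}=\beta\in\H^{2}(S,\mathbf{Z})$ and $\chi=n$ \cite{MOP}. We extend (\ref{eq:stark}) to this whole range. Write $\Quot_{C}(\ce\vert_{C},k,n)$ for the scheme of quotients of rank $k$ and Euler characteristic $n$ on an integral curve $C\subset S$. It has a virtual class, which for smooth $C$ is that of Marian and Oprea \cite{MO}; the singular case is explained in Section \ref{onedim}.

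\begin{theorem}[Theorem \ref{curves}, Corollary \ref{connected}]\label{introcurves}
Suppose that the zero scheme of a holomorphic $2$-form is an integral curve $C$. Then $[\Quot_{S}(\ce,\beta,n)]^{\vir}=0$ unless $\beta=k[C]$ with $0\leqslant k\leqslant r$, and
$$[\Quot_{S}(\ce,k[C],n)]^{\vir}=(-1)^{k\chi(\co_{S})+(k+1)n}\,\iota_{\ast}[\Quot_{C}(\ce\vert_{C},k,n)]^{\vir}.$$
\end{theorem}

We prove a similar formula when $C$ is a disjoint union of integral curves. The case $r=k=1$ contains, for these surfaces, the evaluation of the Poincar\'e invariant of the canonical class by Chang and Kiem \cite{CK}. For trivial $\ce$ on minimal surfaces of general type, the vanishing and the virtual Euler characteristics and $\chi_{-y}$-genera were studied by torus localization in \cite{OP,Lim}. The answers there resemble Vafa--Intriligator formulas on a canonical curve, and Theorem \ref{introcurves} gives a reason at the level of cycles. In contrast to Theorem \ref{intromain}, for $\beta\neq 0$ we do not treat canonical divisors with a reducible or nonreduced connected component.

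\section{Cosection localization}

All schemes in this section are quasi-projective over $\mathbf{C}$. We identify a locally free sheaf with its total space. If $u$ is a section of a vector bundle $N$, then $e(N,u)$ denotes the Euler class localized to the zeros of $u$ \cite[\S 14.1]{Fulton}.

\subsection{Localized Gysin map}

Let $t:F\rightarrow\co$ be a cosection of a vector bundle on a scheme $Y$. Write $Z(t)\subset Y$ for its zero scheme, and $F(t)\subset F$ for the set of vectors killed by $t$. Kiem and Li \cite[\S 2]{KL} construct a homomorphism
$$0^{!}_{t}:A_{\ast}(F(t))\rightarrow A_{\ast-\rk F}(Z(t))$$
which becomes the Gysin map $0^{!}_{F}$ after pushing forward to $F$ and $Y$. It is given by two rules. On classes coming from $F\vert_{Z(t)}$ it is the ordinary Gysin map. Next, let $\rho:Y'\rightarrow Y$ be the blow up of $Z(t)$, so that $\rho^{\ast}t$ factors as
\begin{equation}\label{eq:factor}
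\rho^{\ast}F\twoheadrightarrow\cl\rightarrow\co
\end{equation}
with $\cl$ invertible. Let $\nu:G\rightarrow Y'$ be the kernel of the first map, and $D$ the pseudo-divisor defined by the second. Then
\begin{equation}\label{eq:rule}
0^{!}_{t}(\rho_{\ast}\nu^{\ast}\gamma)=-\rho_{\ast}(D\cdot\gamma)\quad\text{for}\quad\gamma\in A_{\ast}(Y').
\end{equation}
Every class on $F(t)$ is a sum of classes of these two kinds. The following properties are known (compare \cite{KL,KP1}); we include the short proof.

\begin{lemma}\label{gysin}
(i) The map $0^{!}_{t}$ commutes with proper pushforward, flat pullback and refined Gysin maps in $Y$.\\
(ii) If $f:F'\rightarrow F$ is a surjection of vector bundles, then $0^{!}_{tf}\circ f^{\ast}=0^{!}_{t}$.\\
(iii) For $\alpha\in A_{\ast}(Y)$ we have $0^{!}_{t}(0_{\ast}\alpha)=(-1)^{\rk F}e(F^{\vee},t)\cap\alpha$.
\end{lemma}

\begin{proof}
We first note that (\ref{eq:rule}) holds for any proper $\rho$ with a factorization (\ref{eq:factor}). Take $\gamma=[W]$ with $W$ integral. If $W\not\subset D$, then $W\rightarrow Y$ lifts to the blow up, compatibly with $G$ and $D$, and we use the projection formula. If $W\subset D$, both sides are $\rho_{\ast}(c_{1}(\cl)\cap[W])$.

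In this form the two rules are stable under base change and under composition with proper maps, which gives (i). Both rules are compatible with $f^{\ast}$, which gives (ii). For (iii) let $\alpha=[W]$. If $W\subset Z(t)$, both sides are $e(F)\cap[W]$. Otherwise let $W'$ be the proper transform of $W$. The left-hand side is $-\rho_{\ast}(D\cdot e(G)\cap[W'])$, while $e(F^{\vee},t)\cap[W]=\rho_{\ast}(D\cdot e(G^{\vee})\cap[W'])$ by the excess intersection formula.
\end{proof}

\subsection{Linear families of cosections}

Let $X$ be a scheme with a perfect obstruction theory $\phi:E\rightarrow L_{X}$ of virtual dimension $v$ and obstruction sheaf $\Ob$ \cite{BF}. A global resolution of $E$ gives a surjection $F\rightarrow\Ob$ from a vector bundle and a cone $\cone\subset F$ with $[X]^{\vir}=0^{!}_{F}[\cone]$. The cone reduction theorem of Kiem and Li \cite[\S 4]{KL} says that any cosection $\sigma:\Ob\rightarrow\co$ vanishes on the underlying set of $\cone$. Their localized class is
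$$[X]^{\vir}_{\sigma}=0^{!}_{\sigma}[\cone]\in A_{v}(Z(\sigma)).$$
It is independent of the resolution and pushes forward to $[X]^{\vir}$.

Now let $p:V\rightarrow X$ be a vector bundle with two homomorphisms
$$a:V\rightarrow\Ob^{\vee},\qquad t:V\rightarrow\co.$$
We call $(a,t)$ \emph{admissible} if, for each closed point $x$ and each $w\in V\vert_{x}$ with $t(w)\neq 0$, the functional $a(w):\Ob\vert_{x}\rightarrow\mathbf{C}$ is nonzero.

The map $a$ defines a tautological cosection $\sigma_{a}:p^{\ast}F\rightarrow p^{\ast}\Ob\rightarrow\co$ on the total space $V$. Applying cone reduction to the images of a local frame of $V$, we see that $\sigma_{a}$ vanishes on the underlying set of $p^{\ast}\cone$. This gives a class $0^{!}_{\sigma_{a}}[p^{\ast}\cone]$ on $Z(\sigma_{a})$. Admissibility means that $Z(\sigma_{a})\subset V(t)$ as sets. We may therefore push this class to $V(t)$ and localize again:
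$$[X]^{\vir}_{a,t}=0^{!}_{t}\,0^{!}_{\sigma_{a}}[p^{\ast}\cone]\in A_{v}(Z(t)).$$

There is a parallel construction for Euler classes. Let $a:V\rightarrow N$ and $t:V\rightarrow\co$ be maps of vector bundles on a smooth scheme $Y$, such that $\ker a\subset\ker t$ in each fibre. Viewing $a$ as a section of $p^{\ast}N$, we put
$$\epsilon(a,t)=0^{!}_{t}\left(e(p^{\ast}N,a)\cap[V]\right)\in A_{\dim Y-\rk N}(Z(t)).$$

\begin{proposition}\label{double}
(i) The classes $[X]^{\vir}_{a,t}$ and $\epsilon(a,t)$ push forward to $[X]^{\vir}$ and $e(N)\cap[Y]$, respectively.\\
(ii) Over a smooth open subset of $X$, the class $[X]^{\vir}_{a,t}$ restricts to $(-1)^{\rk\Ob}\epsilon(a,t)$, where $N=\Ob^{\vee}$.\\
(iii) The class $\epsilon(a,t)$ commutes with smooth pullback and with refined restriction to smooth subvarieties. It does not change if $a$ and $t$ are composed with a surjection of vector bundles $V'\rightarrow V$.
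\end{proposition}

\begin{proof}
The pushforward of $[X]^{\vir}_{a,t}$ is $0^{!}_{V}0^{!}_{p^{\ast}F}[p^{\ast}\cone]=0^{!}_{V}p^{\ast}[X]^{\vir}=[X]^{\vir}$, and the same computation applies to $\epsilon(a,t)$. Over a smooth open subset, $\Ob$ is locally free and $\cone$ is the kernel of $F\rightarrow\Ob$. By Lemma \ref{gysin}, $0^{!}_{\sigma_{a}}[p^{\ast}\cone]$ restricts there to $(-1)^{\rk\Ob}e(p^{\ast}\Ob^{\vee},a)\cap[V]$, which proves (ii). Part (iii) follows from Lemma \ref{gysin} (i) and (ii), since localized Euler classes commute with flat pullback and refined Gysin maps.
\end{proof}

\subsection{Explicit computations}

This subsection is needed only for one-dimensional quotients. A cosection $\sigma$ of $\Ob$ is the same as a section of $h^{-1}(E)$. We call it \emph{strict} if its image in $h^{-1}(L_{X})$ is zero. This is a scheme-theoretic form of cone reduction, of the kind studied by Kiem and Park \cite{KP2}. Stark \cite{Stark} computes $[X]^{\vir}_{\sigma}$ near points where both $X$ and $Z(\sigma)$ are smooth. For strict cosections with zero scheme of the expected dimension, the smoothness of $X$ can be dropped; compare \cite{CK} for an isolated zero.

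\begin{proposition}\label{sign}
Let $\sigma$ be strict, and let $z$ be a closed point at which the scheme $Z(\sigma)$ is smooth of dimension $v$. Put $c=\dim\Ob\vert_{z}$. Then $[X]^{\vir}_{\sigma}=(-1)^{c}[Z(\sigma)]$ in a neighbourhood of $z$.
\end{proposition}

\begin{proof}
We shrink around $z$ whenever necessary. Embed $X$ in a smooth affine variety $M$ of dimension $\dim T_{z}X=v+c$, with ideal $I\subset\mathfrak{m}_{z}^{2}$. Using a resolution of $E$ which is minimal at $z$, we can write $\phi$ as
$$[F^{\vee}\vert_{X}\rightarrow\Omega_{M}\vert_{X}]\longrightarrow[I/I^{2}\rightarrow\Omega_{M}\vert_{X}],$$
where $F$ is a trivial bundle of rank $c$ on $M$, the map in degree $0$ is the identity, and the map in degree $-1$ is surjective. Lift the latter to a surjection $u:F^{\vee}\rightarrow I$. Then $X$ is the zero scheme of the section $u$ of $F$, and $\cone$ is the normal cone $C_{X/M}$.

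Lift $\sigma$ to a section $\tau$ of $F^{\vee}$. Strictness says that $u(\tau)\in I^{2}=u(IF^{\vee})$, so we can change the lift to achieve $u(\tau)=0$. The scheme $Z(\sigma)$ is cut out in $M$ by $I$ and $\tau$, and its tangent space at $z$ has codimension $c$. As $I\subset\mathfrak{m}_{z}^{2}$, the $c$ components of $\tau$ have independent differentials at $z$. Thus $Z(\tau)$ is smooth of dimension $v$, and so it equals $Z(\sigma)$ near $z$.

Since $u(\tau)=0$, the graphs of all scalar multiples of $u$ lie in $F(\tau)$. They give a rational equivalence in $F(\tau)$ between the zero section and $C_{X/M}$ \cite[Remark 5.1.1]{Fulton}. By Lemma \ref{gysin} (i) and (iii),
\[[X]^{\vir}_{\sigma}=0^{!}_{\tau}(0_{\ast}[M])=(-1)^{c}e(F^{\vee},\tau)\cap[M]=(-1)^{c}[Z(\sigma)].\qedhere\]
\end{proof}

\begin{example}
Strictness is needed. Let $X\subset\mathbf{A}^{1}$ be cut out by $y^{2}$, and let $\sigma$ be multiplication by $y$. Then $v=0$ and $Z(\sigma)$ is a reduced point, but $[X]^{\vir}$ has degree $2$.
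\end{example}

\section{Virtual intersection theory}

\subsection{General properties}\label{general}

Let $X$ be a Quot scheme of torsion quotients of $\ce$, with projection $\pi:S\times X\rightarrow X$ and universal sequence $0\rightarrow\cs\rightarrow\ce\rightarrow\cq\rightarrow 0$. Its perfect obstruction theory is $E=R\SHom_{\pi}(\cs,\cq)^{\vee}$, the restriction of the cotangent complex of the derived Quot scheme \cite{CFK,MOP}. The virtual dimension is $\chi(\ce,\cq_{q})+c_{1}(\cq_{q})^{2}$. Since $\Ext^{2}(\ce,\cq_{q})=0$, the connecting map
$$\Ob=\SExt^{1}_{\pi}(\cs,\cq)\rightarrow\SExt^{2}_{\pi}(\cq,\cq)$$
is surjective, and it is an isomorphism where $\Ext^{1}(\ce,\cq_{q})=0$. Relative Serre duality, given by composition and trace, yields
\begin{equation}\label{eq:serre}
\SHom_{\pi}(\cq,\cq\otimes\Omega^{2}_{S})\simeq\SExt^{2}_{\pi}(\cq,\cq)^{\vee}\rightarrow\Ob^{\vee}.
\end{equation}
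The same holds after any base change. In particular, a nonzero map $\cq_{q}\rightarrow\cq_{q}\otimes\Omega^{2}_{S}$ defines a nonzero functional on $\Ob\vert_{q}$.

Until Section \ref{onedim} we take $X=\Quot^{l}_{S}(\ce)$ with $l\geqslant 1$. For a reduced curve $\Gamma=\bigcup C_{i}$ in $S$, let $X_{\Gamma}\subset X$ be the closed set of quotients whose support lies set-theoretically in $\Gamma$. Define $Z_{\lambda}\subset X_{\Gamma}$ as in the introduction.

\begin{lemma}\label{components}
The $Z_{\lambda}$ are distinct and irreducible of dimension $lr$. The quotients in $X_{\Gamma}$ whose support meets $\Sing\Gamma$ form a set of dimension less than $lr$. Hence $\dim X_{\Gamma}\leqslant lr$, and the $[Z_{\lambda}]$ are a basis of $A_{lr}(X_{\Gamma})$.
\end{lemma}

\begin{proof}
By a theorem of Ellingsrud--Lehn \cite{EL} and Baranovsky \cite{Bar}, the quotients of $\ce$ of length $k\geqslant 1$ supported at a fixed point form an irreducible set of dimension $kr-1$. So the fibre of the proper map $X\rightarrow\Sym^{l}S$ over a cycle with $p$ distinct points is irreducible of dimension $lr-p$. The cycles of type $\lambda$ form an irreducible set whose dimension is the number $p$ of parts of $\lambda$, and these sets are disjoint. The cycles on $\Gamma$ with $p$ distinct points which meet $\Sing\Gamma$ form a set of dimension at most $p-1$.
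\end{proof}

Let $W\subset S\times X$ be the Fitting support of $\cq$. It is finite over $X$, its formation commutes with base change, and $\cq$ is an $\co_{W}$-module. Let $X^{0}\subset X$ be the open set where all stalks of $\cq_{q}$ are cyclic. Over $X^{0}$ the sheaf $\cq$ is invertible on $W$, so $W$ is flat and defines a morphism
$$h:X^{0}\rightarrow S^{[l]}.$$
The surjections $\ce\rightarrow\co_{\xi}$, for $\xi\in S^{[l]}$, form an open subset of a vector bundle on $S^{[l]}$. This open subset is a torsor over $X^{0}$ under the smooth group scheme of units of $\co_{\xi}$. Hence $h$ is smooth and surjective, and $X^{0}$ is smooth. On $X^{0}$, the map (\ref{eq:serre}) identifies $\Ob^{\vee}$ with $h^{\ast}\Omega^{2[l]}_{S}$. Here $\cl^{[l]}$ denotes the tautological bundle with fibre $\H^{0}(\cl\vert_{\xi})$.

\subsection{Localization along canonical divisors}\label{divisors}

Let $K=\sum m_{i}C_{i}$ be the divisor of a nonzero rational $2$-form $\omega$, and put $\Gamma=\bigcup C_{i}$. Choose an effective divisor $B$ with support exactly $\Gamma$ such that $K+B\geqslant 0$. We have maps
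$$\omega:\co(-B)\rightarrow\Omega^{2}_{S}\simeq\co(K),\qquad b:\co(-B)\rightarrow\co,$$
the second being the inclusion. A local section $\varphi$ of the coherent sheaf $\pi_{\ast}\co_{W}(-B)$ acts as a map $\cq\rightarrow\cq(-B)$. Define
$$a(\varphi)=\omega\varphi\in\SHom_{\pi}(\cq,\cq\otimes\Omega^{2}_{S}),\qquad t(\varphi)=\operatorname{tr}\left(b\varphi:\pi_{\ast}\cq\rightarrow\pi_{\ast}\cq\right).$$
Choose a surjection $V\rightarrow\pi_{\ast}\co_{W}(-B)$ from a vector bundle. Using (\ref{eq:serre}), we obtain maps $a:V\rightarrow\Ob^{\vee}$ and $t:V\rightarrow\co$.

\begin{lemma}\label{admissible}
The pair $(a,t)$ is admissible, and the underlying set of $Z(t)$ is $X_{\Gamma}$.
\end{lemma}

\begin{proof}
As $W$ is finite over $X$, the fibre $V\vert_{q}$ surjects onto $\H^{0}(\co_{W_{q}}(-B))$. For $\varphi$ in this space,
$$t(\varphi)=\sum_{x}\operatorname{length}(\cq_{q,x})\cdot(b\varphi)(x).$$
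The value $(b\varphi)(x)$ is zero for $x\in\Gamma$, and can be prescribed freely at the other points of the support. This proves the second claim. If $t(\varphi)\neq 0$, then $\varphi(x)\neq 0$ at some point $x\notin\Gamma$ of the support. The map $\omega\varphi$ is then an isomorphism on the stalk at $x$, so it defines a nonzero functional on $\Ob\vert_{q}$.
\end{proof}

\begin{theorem}\label{main}
In $A_{lr}(X_{\Gamma})$ we have
$$[\Quot^{l}_{S}(\ce)]^{\vir}_{a,t}=(-1)^{l}\sum_{\lambda}\prod_{i,j}\binom{m_{i}}{\lambda^{i}_{j}}\,[Z_{\lambda}].$$
In particular, the right-hand side represents $[\Quot^{l}_{S}(\ce)]^{\vir}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{components} and \ref{admissible}, the left-hand side is $(-1)^{l}\sum c_{\lambda}[Z_{\lambda}]$ for unique integers $c_{\lambda}$. It pushes forward to the virtual class by Proposition \ref{double} (i). We compute $c_{\lambda}$ in three steps.

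(1) \emph{Reduction to rank one.} Let $\epsilon_{S}$ be the class $\epsilon(a,t)$ on $S^{[l]}$ for the maps
$$\omega^{[l]}:\co(-B)^{[l]}\rightarrow\co(K)^{[l]},\qquad\operatorname{tr}\circ\, b^{[l]}:\co(-B)^{[l]}\rightarrow\co.$$
Over $X^{0}$ we have $\pi_{\ast}\co_{W}(-B)=h^{\ast}\co(-B)^{[l]}$, and $\Ob$ has rank $l$. By Proposition \ref{double} (ii) and (iii), $[X]^{\vir}_{a,t}$ restricts to $(-1)^{l}h^{\ast}\epsilon_{S}$. Write $H_{\lambda}\subset S^{[l]}$ for the variety $Z_{\lambda}$ in the case $\ce=\co$. Since $h$ is smooth, surjective and preserves support cycles, $h^{\ast}[H_{\lambda}]=[Z_{\lambda}\cap X^{0}]\neq 0$. Therefore $\epsilon_{S}=\sum c_{\lambda}[H_{\lambda}]$.

(2) \emph{Reduction to a curve.} Choose a smooth curve $T\subset S$ which avoids $\Sing\Gamma$ and meets each $C_{i}$ transversally in at least $l$ points. List the parts of $\lambda$ as $k_{1},\ldots,k_{d}$, and choose distinct points $x_{j}\in T\cap\Gamma$, with $x_{j}$ on the component to which the part $k_{j}$ belongs. Let $e_{j}$ and $b_{j}>0$ be the multiplicities of that component in $K$ and $B$. Consider the point
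$$\xi=\sum_{j}k_{j}x_{j}\in T^{[l]}\subset S^{[l]}.$$
Take analytic coordinates $(u,y)$ at $x_{j}$ with $T=\{u=0\}$ and $\Gamma=\{y=0\}$. A subscheme close to $\xi$ is given near $x_{j}$ by an ideal
\begin{equation}\label{eq:chart}
\left(f_{j}(y),\,u-g_{j}(y)\right),\qquad f_{j}\text{ monic of degree }k_{j},\quad\deg g_{j}<k_{j},
\end{equation}
and the coefficients of the $f_{j}$ and $g_{j}$ are coordinates on $S^{[l]}$ at $\xi$. Such a subscheme is supported on $\Gamma$ if and only if $f_{j}=y^{k_{j}}$ for all $j$, and then it has type $\lambda$. It lies in $T^{[l]}$ if and only if all $g_{j}$ vanish. Thus $\xi$ lies on no $H_{\lambda'}$ with $\lambda'\neq\lambda$, and $H_{\lambda}$ is smooth at $\xi$ and meets $T^{[l]}$ transversally there. By Proposition \ref{double} (iii), $c_{\lambda}$ is the multiplicity at $\xi$ of the zero-cycle $\epsilon_{T}$, defined on $T^{[l]}$ in the same way as $\epsilon_{S}$ from the divisors $K\vert_{T}$ and $B\vert_{T}$.

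(3) \emph{Reduction to the projective line.} Choose a Zariski neighbourhood $T_{j}\subset T$ of $x_{j}$ and an \'etale map $y_{j}:T_{j}\rightarrow\bp^{1}$ with $y_{j}^{-1}(0)=T_{j}\cap\Gamma=\{x_{j}\}$. Let $U\subset\prod_{j}T_{j}^{[k_{j}]}$ be the open set of tuples $(\xi_{j})$ such that the $\xi_{j}$ are disjoint in $T$ and $y_{j}$ embeds $\xi_{j}$. It contains $(k_{j}x_{j})_{j}$. The maps
$$T^{[l]}\longleftarrow U\longrightarrow Y=\prod_{j}(\bp^{1})^{[k_{j}]}$$
are \'etale and identify the universal subschemes. Equip the $j$th line with the divisors $e_{j}\cdot 0$ and $b_{j}\cdot 0$ in place of $K$ and $B$. Taking the direct sum of the maps $a$ and the sum of the traces, we get a pair $(a,t)$ on $Y$, which has the same pullback to $U$ as the pair on $T^{[l]}$. On $Y$, the set $Z(t)$ is the single point $(k_{j}\cdot 0)_{j}$. By Proposition \ref{double} (iii) and (i),
$$c_{\lambda}=\prod_{j}\int_{(\bp^{1})^{[k_{j}]}}e\left(\co(e_{j})^{[k_{j}]}\right).$$
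The universal divisor in $\bp^{1}\times(\bp^{1})^{[k]}=\bp^{1}\times\bp^{k}$ has bidegree $(k,1)$. For every integer $m$ we therefore have $\co(m)^{[k]}=(m+1)\co-(m-k+1)\co(-1)$ in $K$-theory. Its Euler number is the coefficient of $w^{k}$ in $(1-w)^{-(m-k+1)}$, which is $\binom{m}{k}$. Hence $c_{\lambda}=\prod_{j}\binom{e_{j}}{k_{j}}$.
\end{proof}

\subsection{One-dimensional quotients}\label{onedim}

Let $C\subset S$ be an integral curve of arithmetic genus $g$. Let $\Coh_{C}(k,n)$ be the stack of coherent sheaves on $C$ of rank $k$ and Euler characteristic $n$, where $n\geqslant 0$ if $k=0$. For $k>0$ we call such a sheaf \emph{good} if it is locally free. For $k=0$ we call it good if it is the structure sheaf of $n$ distinct smooth points. The next lemma is close to Rego's results on torsion-free sheaves \cite{Rego}.

\begin{lemma}\label{dimension}
The good sheaves form a smooth irreducible open substack of $\Coh_{C}(k,n)$ of dimension $k^{2}(g-1)$. Its complement has smaller dimension.
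\end{lemma}

\begin{proof}
The first assertion is standard. For irreducibility when $k>0$, recall that a sufficiently positive twist of a vector bundle is an extension of a line bundle by $\co_{C}^{\oplus(k-1)}$.

By Lemma \ref{components}, $\Quot^{d}_{C}(\co_{C}^{\oplus f})$ has dimension at most $df$, and the quotients whose support meets $\Sing C$ form a set of dimension less than $df$. The map $\Quot^{n}_{C}(\co_{C}^{\oplus n})\rightarrow\Coh_{C}(0,n)$ is surjective with fibres of dimension $n^{2}$. So the sheaves in $\Coh_{C}(0,n)$ whose support meets $\Sing C$ form a locus of negative dimension. The remaining sheaves live on a smooth curve, and the good ones are dense among them. This settles the case $k=0$.

Let $k>0$, and consider a bounded family of torsion-free sheaves $\cf$ which are not locally free. After twisting by a fixed line bundle, each $\cf$ embeds in $\co_{C}^{\oplus k}$, with cokernel of some fixed length $d$. The support of the cokernel meets $\Sing C$. The embeddings of a given $\cf$ form an open subset of $\Hom(\cf,\co_{C}^{\oplus k})$, which by Serre duality has dimension
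$$k\,h^{1}(\cf\otimes\omega_{C})\geqslant-k\,\chi(\cf\otimes\omega_{C})=dk-k^{2}(g-1).$$
Hence these sheaves form a locus of dimension less than $k^{2}(g-1)$.

Finally, consider extensions $0\rightarrow\ct\rightarrow\cq\rightarrow\cf\rightarrow 0$ with $\ct\neq 0$ of finite length and $\cf$ torsion-free. For fixed $\ct$ and $\cf$ they form a stack of dimension
$$\delta=\dim\Ext^{1}_{C}(\cf,\ct)-\dim\Hom(\cf,\ct).$$
By the cases already treated, it is enough to show that $\delta\leqslant 0$, with strict inequality if $\cf$ is locally free. In the locally free case $\delta=-k\operatorname{length}(\ct)$. In general we may assume that $\ct$ is supported at one point $x$. The stalk $\cf_{x}$ is a torsion module of projective dimension one over $\co_{S,x}$, so it is presented by a square matrix, say of size $f$. Thus the kernel $\cf'$ of $\co_{C,x}^{\oplus f}\rightarrow\cf_{x}$ is generated by $f$ elements, and
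\[\delta=\dim\Hom(\cf',\ct)-f\operatorname{length}(\ct)\leqslant 0.\qedhere\]
\end{proof}

Now let $C=C_{1}\sqcup\cdots\sqcup C_{s}$ be a disjoint union of integral curves of arithmetic genera $g_{i}$. A sheaf on $C$ is good if it is so on each $C_{i}$. For tuples $\bk$ and $\bn$ put
$$Q_{\bk,\bn}=\prod_{i}\Quot_{C_{i}}(\ce\vert_{C_{i}},k_{i},n_{i}).$$
To define its virtual class, choose an exact sequence of locally free sheaves
\begin{equation}\label{eq:presentation}
0\rightarrow\ce'\rightarrow\tilde{\ce}\rightarrow\ce\rightarrow 0
\end{equation}
such that $\Ext^{1}(\tilde{\ce},\cq_{q})=0$ for all $q\in Q_{\bk,\bn}$. A sum of sufficiently negative line bundles will do for $\tilde{\ce}$. Let $\tilde{Q}_{\bk,\bn}$ be the open subscheme of the corresponding Quot scheme of $\tilde{\ce}\vert_{C}$ on which this group vanishes. It is open in a vector bundle over an open substack of $\prod\Coh_{C_{i}}(k_{i},n_{i})$. By Lemma \ref{dimension}, its good locus is smooth of dimension
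\begin{equation}\label{eq:dim}
\chi(\tilde{\ce},\cq_{q})+\sum_{i}k_{i}^{2}(g_{i}-1),
\end{equation}
and the complement has dimension less than this number. Let $[\tilde{Q}_{\bk,\bn}]$ be the class of the closure of the good locus.

On $\tilde{Q}_{\bk,\bn}$ we also have $\Ext^{1}(\ce',\cq_{q})=0$, because $\Ext^{2}(\ce,\cq_{q})=0$. So $\SHom_{\pi}(\ce',\cq)$ is a vector bundle. The composite $\ce'\rightarrow\tilde{\ce}\rightarrow\cq$ is a section $\zeta$ of it, with zero scheme $Q_{\bk,\bn}$. Writing $e(\zeta)$ for the localized Euler class, we set
\begin{equation}\label{eq:curveclass}
[Q_{\bk,\bn}]^{\vir}=e(\zeta)\cap[\tilde{Q}_{\bk,\bn}].
\end{equation}
This is the virtual pullback \cite{Man} of the top-dimensional component of the stack of sheaves, for the relative obstruction theory $R\SHom_{\pi}(\ce,\cq)^{\vee}$, and it does not depend on (\ref{eq:presentation}). If $C$ is smooth, then $\tilde{Q}_{\bk,\bn}$ is unobstructed, and (\ref{eq:curveclass}) is the usual virtual class of \cite{MO} by functoriality.

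Assume from now on that $C$ is the zero scheme of a holomorphic $2$-form $\omega$. By adjunction, $\theta_{i}=\Omega^{2}_{S}\vert_{C_{i}}$ satisfies $\theta_{i}^{\otimes 2}\simeq\omega_{C_{i}}$, and $C_{i}^{2}=g_{i}-1$. Let $X=\Quot_{S}(\ce,\beta,n)$. Let $\sigma$ be the cosection which corresponds under (\ref{eq:serre}) to multiplication by $\omega$, as in \cite{OP,Stark}. It is the composite of the connecting map, the trace to $\H^{2}(\co_{S})$, and the pairing with $\omega$.

\begin{lemma}\label{strict}
The cosection $\sigma$ is strict. As a scheme, $Z(\sigma)$ is the disjoint union of the $Q_{\bk,\bn}$ with $\sum k_{i}[C_{i}]=\beta$ and $\sum n_{i}=n$.
\end{lemma}

\begin{proof}
By (\ref{eq:serre}), the pullback of $\sigma$ along a morphism $Y\rightarrow X$ vanishes if and only if $\omega$ annihilates $\cq_{Y}$. This says that $\cq_{Y}$ is a sheaf on $C\times Y$, and proves the second claim.

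The determinant of the quotient defines a morphism from the derived Quot scheme to the derived Picard stack $\mathbf{R}\mathrm{Pic}(S)$. Its tangent map is the composite
$$R\SHom_{\pi}(\cs,\cq)\rightarrow R\SHom_{\pi}(\cq,\cq)[1]\rightarrow R\Gamma(\co_{S})[1]\otimes\co$$
of the connecting map and the trace, since the tangent map of the determinant is the trace by Sch\"urg, To\"en and Vezzosi \cite[\S 3]{STV}. Thus $\sigma$ is the image of $\omega\in\H^{2}(\co_{S})^{\vee}$ under $h^{-1}$ of the map $\det^{\ast}L_{\mathbf{R}\mathrm{Pic}(S)}\rightarrow E$. As $X$ is a classical scheme, the composite of this map with $E\rightarrow L_{X}$ factors through $\det^{\ast}L_{\mathrm{Pic}(S)}$. The classical Picard stack is smooth in characteristic zero, so the last complex has no cohomology in degree $-1$.
\end{proof}

\begin{theorem}\label{curves}
Let the zero scheme of $\omega$ be a disjoint union of integral curves $C_{i}$. Then
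$$[\Quot_{S}(\ce,\beta,n)]^{\vir}_{\sigma}=\sum_{\bk,\bn}(-1)^{\sum_{i}(k_{i}h^{0}(\theta_{i})+(k_{i}+1)n_{i})}\,[Q_{\bk,\bn}]^{\vir},$$
where the sum is over all tuples with $\sum k_{i}[C_{i}]=\beta$ and $\sum n_{i}=n$.
\end{theorem}

\begin{proof}
As in \cite{MO,Stark}, we pass to a larger Quot scheme. Choose (\ref{eq:presentation}) so that $\Ext^{1}(\tilde{\ce},\cq_{q})=0$ for all $q\in X$. Let $\tilde{X}\subset\Quot_{S}(\tilde{\ce},\beta,n)$ be the open set where this group vanishes. On it $\SHom_{\pi}(\ce',\cq)$ is again a vector bundle, and $X$ is the zero scheme of $\zeta$. The same is true of the derived Quot schemes, so the obstruction theories are compatible. The cosections are compatible as well, since both are induced from $\SExt^{2}_{\pi}(\cq,\cq)$. Virtual pullback preserves cosection localized classes in this situation, by Chang, Kiem and Li \cite[\S 2]{CKL}, so
$$[X]^{\vir}_{\sigma}=e(\zeta)\cap[\tilde{X}]^{\vir}_{\sigma}.$$
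By (\ref{eq:curveclass}), it remains to show that $[\tilde{X}]^{\vir}_{\sigma}$ is the sum of the $[\tilde{Q}_{\bk,\bn}]$ with the stated signs.

By Lemma \ref{strict}, $\sigma$ is strict on $\tilde{X}$, with zero scheme $\coprod\tilde{Q}_{\bk,\bn}$. Since $\beta^{2}=\sum k_{i}^{2}(g_{i}-1)$, the number (\ref{eq:dim}) is the virtual dimension of $\tilde{X}$. Hence $[\tilde{X}]^{\vir}_{\sigma}$ is determined by its restriction to the good locus. By Proposition \ref{sign}, its multiplicity at a good point $q$ is $(-1)^{c(q)}$, where
$$c(q)=\dim\Ext^{2}_{S}(\cq_{q},\cq_{q})=\dim\Hom(\cq_{q},\cq_{q}\otimes\Omega^{2}_{S}).$$
In particular the parity of $c(q)$ is locally constant on the good locus. As $\tilde{\ce}$ varies, these loci form a smooth cover of the stack of good sheaves of type $(\bk,\bn)$, which is connected. So the parity can be computed on any one good sheaf of this type.

The number $c$ is a sum of contributions from the $C_{i}$; we fix $i$ and drop it from the notation. If $k=0$, the contribution is $n$. If $k>0$, take the sheaf $\co^{\oplus(k-1)}\oplus\cl$ with $\cl$ of degree $d=n+k(g-1)$. Its contribution is
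$$\left((k-1)^{2}+1\right)h^{0}(\theta)+(k-1)\left(h^{0}(\cl\otimes\theta)+h^{0}(\cl^{\vee}\otimes\theta)\right).$$
By Serre duality $h^{0}(\cl\otimes\theta)-h^{0}(\cl^{\vee}\otimes\theta)=\chi(\cl\otimes\theta)=d$. The contribution is therefore congruent modulo $2$ to $kh^{0}(\theta)+(k+1)d$, and so to $kh^{0}(\theta)+(k+1)n$.
\end{proof}

\begin{remark}
Rational forms cannot replace holomorphic ones when $\beta\neq 0$. The Hilbert scheme of lines in $\bp^{2}$ is unobstructed, and its fundamental class is not represented by quotients supported on any fixed curve.
\end{remark}

\section{Applications}

\subsection{Canonical and anticanonical curves}

We first show that (\ref{eq:stark}) needs no hypothesis on the curve.

\begin{proposition}\label{effective}
Let $C$ be the zero scheme of any nonzero holomorphic $2$-form. Then
$$[\Quot^{l}_{S}(\ce)]^{\vir}=(-1)^{l}\iota_{\ast}[\Quot^{l}_{C}(\ce\vert_{C})]_{lr},$$
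where the subscript denotes the part of dimension $lr$ of the fundamental cycle.
\end{proposition}

\begin{proof}
By Lemma \ref{components} the cycle on the right is a combination of the $[Z_{\lambda}]$. The scheme $\Quot^{l}_{C}(\ce\vert_{C})\cap X^{0}$ is $h^{-1}(C^{[l]})$. The subscheme $C^{[l]}\subset S^{[l]}$ has dimension at most $l$ and is cut out by the section $\omega^{[l]}$ of a bundle of rank $l$. So its fundamental cycle is the localized Euler class of this section. Steps (2) and (3) of the proof of Theorem \ref{main} apply to this class in place of $\epsilon_{S}$, and show that its multiplicity along $H_{\lambda}$ is $\prod_{j}\binom{e_{j}}{k_{j}}$.
\end{proof}

The components of $C^{[l]}$ for nonreduced plane curves, and their multiplicities, have been studied by Luan \cite{Luan}.

\begin{example}
Let $\sum d_{i}C_{i}$ be an effective anticanonical divisor. Since $\binom{-d}{k}=(-1)^{k}\binom{d+k-1}{k}$, the signs in Theorem \ref{main} cancel:
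$$[\Quot^{l}_{S}(\ce)]^{\vir}=\sum_{\lambda}\prod_{i,j}\binom{d_{i}+\lambda^{i}_{j}-1}{\lambda^{i}_{j}}\,[Z_{\lambda}].$$
The virtual class is thus effective on every del Pezzo surface and on every toric surface. On $\bp^{2}$ with $l=2$, it is $9[Z_{(1,1)}]+6[Z_{(2)}]$ for a line, and $[Z_{(1,1)}]+[Z_{(2)}]$ for an integral cubic.
\end{example}

\subsection{An exponential formula}

The argument of Lemma \ref{components} shows that $P_{\mu}$ is irreducible of dimension $lr+p$, where $p$ is the number of parts of $\mu$.

\begin{theorem}\label{exponential}
In $A_{lr}(\Quot^{l}_{S}(\ce))\otimes\mathbf{Q}$ we have
$$[\Quot^{l}_{S}(\ce)]^{\vir}=\sum_{\mu\vdash l}\frac{1}{z_{\mu}}\operatorname{pr}_{\ast}\left(c_{1}(S)^{\times p}\cap[P_{\mu}]\right).$$
\end{theorem}

\begin{proof}
Intersect $[P_{\mu}]$ with the pullbacks of the divisor $-K$ from the $p$ factors $S$, and push forward. This lifts the term of $\mu$ to a class $\gamma_{\mu}\in A_{lr}(X_{\Gamma})$. Over $X^{0}$, the variety $P_{\mu}$ is the pullback under $h$ of the corresponding variety for $S^{[l]}$. So the coefficient of $[Z_{\lambda}]$ in $\gamma_{\mu}$ can be computed in the chart (\ref{eq:chart}).

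Over this chart, $P_{\mu}$ is a disjoint union of manifolds indexed by the maps $\alpha:\{1,\ldots,p\}\rightarrow\{1,\ldots,d\}$ with $\sum_{\alpha(i)=j}\mu_{i}=k_{j}$ for all $j$. The manifold of index $\alpha$ has as coordinates $y_{1},\ldots,y_{p}$ and the coefficients of the $g_{j}$. The $i$th marked point is $(g_{\alpha(i)}(y_{i}),y_{i})$, and $f_{j}=\prod_{\alpha(i)=j}(y-y_{i})^{\mu_{i}}$. The pullback of $K$ from the $i$th factor is $e_{\alpha(i)}\{y_{i}=0\}$, and the locus $y_{1}=\cdots=y_{p}=0$ maps isomorphically to $H_{\lambda}$. The coefficient we want is therefore $\sum_{\alpha}\prod_{i}(-e_{\alpha(i)})$. This is the coefficient of $\prod_{j}w_{j}^{k_{j}}$ in $\prod_{i}(-\sum_{j}e_{j}w_{j}^{\mu_{i}})$. Summing over all partitions,
$$\sum_{\mu}\frac{1}{z_{\mu}}\prod_{i}\Big(-\sum_{j}e_{j}w_{j}^{\mu_{i}}\Big)=\exp\Big(-\sum_{j}\sum_{m\geqslant 1}\frac{e_{j}w_{j}^{m}}{m}\Big)=\prod_{j}(1-w_{j})^{e_{j}}.$$
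The coefficient of $\prod_{j}w_{j}^{k_{j}}$ here is $(-1)^{l}\prod_{j}\binom{e_{j}}{k_{j}}$, and we conclude by Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $l\geqslant 1$. The class $[\Quot^{l}_{S}(\ce)]^{\vir}$ is torsion in the Chow group if and only if $\Omega^{2}_{S}$ is torsion in the Picard group.
\end{corollary}

\begin{proof}
If $\Omega^{2}_{S}$ is torsion, all terms in Theorem \ref{exponential} vanish. If not, it is not numerically trivial, by the classification of surfaces. Choose a divisor $H$ with $c_{1}(S)H\neq 0$. Let $\eta$ be the pullback to $X$ of the class on $\Sym^{l}S$ induced by $H$, and let $A$ be an ample class on $X$. On $P_{\mu}$, the class $\eta^{l}c_{1}(S)^{\times p}$ is pulled back from a class of codimension $l+p$ on $S^{p}$, so it vanishes unless $\mu=(1^{l})$. Hence
$$\int_{[X]^{\vir}}\eta^{l}A^{l(r-1)}=(c_{1}(S)H)^{l}\int_{(\bp^{r-1})^{l}}A^{l(r-1)}\neq 0,$$
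where $(\bp^{r-1})^{l}$ is a general fibre of $X\rightarrow\Sym^{l}S$.
\end{proof}

\subsection{Integral canonical curves}

For a connected canonical curve, the sign in Theorem \ref{curves} is topological.

\begin{corollary}\label{connected}
Let the zero scheme of a holomorphic $2$-form $\omega$ be an integral curve $C$. Then $[\Quot_{S}(\ce,\beta,n)]^{\vir}$ vanishes unless $\beta=k[C]$ with $0\leqslant k\leqslant r$, in which case it equals
$$(-1)^{k\chi(\co_{S})+(k+1)n}\,\iota_{\ast}[\Quot_{C}(\ce\vert_{C},k,n)]^{\vir}.$$
\end{corollary}

\begin{proof}
A quotient of $\ce\vert_{C}$ has rank between $0$ and $r$. By Theorem \ref{curves}, we only need the well-known congruence $h^{0}(\theta)\equiv\chi(\co_{S})$ modulo $2$. The sequence $0\rightarrow\co_{S}\rightarrow\Omega^{2}_{S}\rightarrow\theta\rightarrow 0$ gives
$$h^{0}(\theta)=h^{2}(\co_{S})-1+\dim\ker\left(\omega:\H^{1}(\co_{S})\rightarrow\H^{1}(\Omega^{2}_{S})\right).$$
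The last map is skew-symmetric under Serre duality, so its rank is even.
\end{proof}

\begin{example}
Let $C$ be smooth, of genus $g=c_{1}(S)^{2}+1$. Take $k=r-1$, and suppose that the virtual dimension is zero. The Quot scheme of $C$ then parametrizes invertible subsheaves of $\ce\vert_{C}$, and its virtual class has degree $r^{g}$ \cite[Corollary 2.6]{Gil}. Hence, for every such $\ce$ and $n$,
$$\deg\,[\Quot_{S}(\ce,(r-1)[C],n)]^{\vir}=(-1)^{(r-1)\chi(\co_{S})+rn}\,r^{c_{1}(S)^{2}+1}.$$
\end{example}

{\small
\begin{thebibliography}{99}
\bibitem{Bar} Baranovsky, V.: Moduli of sheaves on surfaces and action of the oscillator algebra, J. Diff. Geom. 55, 193--227 (2000)
\bibitem{BF} Behrend, K., Fantechi, B.: The intrinsic normal cone, Invent. Math. 128, 45--88 (1997)
\bibitem{Bojko} Bojko, A.: Wall-crossing for punctual Quot-schemes, arXiv:2111.11102 (2021)
\bibitem{CK} Chang, H-L., Kiem, Y-H.: Poincar\'e invariants are Seiberg--Witten invariants, Geom. Topol. 17, 1149--1163 (2013)
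\bibitem{CKL} Chang, H-L., Kiem, Y-H., Li, J.: Torus localization and wall crossing for cosection localized virtual cycles, Adv. Math. 308, 964--986 (2017)
\bibitem{CFK} Ciocan-Fontanine, I., Kapranov, M.: Derived Quot schemes, Ann. Sci. \'Ec. Norm. Sup\'er. 34, 403--440 (2001)
\bibitem{EL} Ellingsrud, G., Lehn, M.: Irreducibility of the punctual quotient scheme of a surface, Ark. Mat. 37, 245--254 (1999)
\bibitem{Fulton} Fulton, W.: Intersection Theory (2nd ed.), Springer, New York (1998)
\bibitem{Gil} Gillam, W. D.: Maximal subbundles, quot schemes, and curve counting, arXiv:1103.2169 (2011)
\bibitem{KL} Kiem, Y-H., Li, J.: Localizing virtual cycles by cosections, J. Amer. Math. Soc. 26, 1025--1050 (2013)
\bibitem{KP1} Kiem, Y-H., Park, H.: Virtual intersection theories, Adv. Math. 388 (2021)
\bibitem{KP2} Kiem, Y-H., Park, H.: Cosection localization via shifted symplectic geometry, arXiv:2504.19542 (2025)
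\bibitem{Lehn} Lehn, M.: Chern classes of tautological sheaves on Hilbert schemes of points on surfaces, Invent. Math. 136, 157--207 (1999)
\bibitem{Lim} Lim, W.: Virtual $\chi_{-y}$-genera of Quot schemes on surfaces, J. London Math. Soc. 104, 1300--1341 (2021)
\bibitem{Luan} Luan, Y.: Irreducible components of Hilbert scheme of points on non-reduced curves, arXiv:2210.01170 (2022)
\bibitem{Man} Manolache, C.: Virtual pull-backs, J. Alg. Geom. 21, 201--245 (2012)
\bibitem{MO} Marian, A., Oprea, D.: Virtual intersections on the Quot scheme and Vafa--Intriligator formulas, Duke Math. J. 136, 81--113 (2007)
\bibitem{MOP} Marian, A., Oprea, D., Pandharipande, R.: Segre classes and Hilbert schemes of points, Ann. Sci. \'Ec. Norm. Sup\'er. 50, 239--267 (2017)
\bibitem{MN} Maulik, D., Negu\c{t}, A.: Lehn's formula in Chow and conjectures of Beauville and Voisin, J. Inst. Math. Jussieu 21, 933--971 (2022)
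\bibitem{Na} Nakajima, H.: Lectures on Hilbert schemes of points on surfaces, AMS, Providence (1999)
\bibitem{OP} Oprea, D., Pandharipande, R.: Quot schemes of curves and surfaces: virtual classes, integrals, Euler characteristics, Geom. Topol. 25, 3425--3505 (2021)
\bibitem{Rego} Rego, C. J.: Compactification of the space of vector bundles on a singular curve, Comment. Math. Helv. 57, 226--236 (1982)
\bibitem{STV} Sch\"urg, T., To\"en, B., Vezzosi, G.: Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes, J. Reine Angew. Math. 702, 1--40 (2015)
\bibitem{Stark} Stark, S.: Cosection localization and the Quot scheme $\Quot^{l}_{S}(\ce)$, arXiv:2107.08025 (2021)
\end{thebibliography}
}
\end{document}
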